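\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathsf h}
\newcommand{\dd}{\mathsf d}
\newcommand{\link}[1]{\overset{#1}{\longleftrightarrow}}

\begin{document}

\title{Characterisation of Distributions by the Entropies of Five Auxiliary Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear programming bounds for networks with correlated sources see the source distribution only through joint entropies. Thakor, Chan and Grant showed that a joint distribution with $n$ outcomes can be recovered from entropies by adjoining $2^{n-1}-1$ auxiliary random variables, provided that the size of the support is known. They asked what can be achieved with a fixed number of auxiliary variables. We prove that five determine every finitely supported joint distribution exactly, up to relabelling, with no constraint on cardinalities. Two of the five have countably infinite alphabets. If the probabilities are rational, three variables with finite alphabets suffice. For general probabilities and finite alphabets, the optimal number in the worst case is $\log_2 n+O(1)$.
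\end{abstract}

\section{Introduction}

The capacity region of a network with correlated sources depends on the joint distribution of the sources. Outer bounds based on entropy functions retain only the joint entropies, and very different distributions can share these. One remedy is to adjoin auxiliary random variables to the sources and to prescribe the entropies of the enlarged family \cite{TCG,GYJ}. This raises the question of how many auxiliary variables are needed before nothing is lost.

Thakor, Chan and Grant \cite[Theorems 3 and 4]{TCG} proved that a random vector with a support of size $n$ is determined, up to relabelling, by the entropies obtained after adjoining its $2^{n-1}-1$ binary partition variables. The competing distributions are assumed to have at most $n$ outcomes.\footnote{This hypothesis is explicit in their scalar theorem and is inherited by the proof of the vector theorem. It cannot be dropped for partition variables: when $n=2$, they supply only the number $H(X)$.} They asked whether the number of variables can be reduced \cite{TCG2}, and how well a fixed number can represent a distribution \cite[Section VI]{TCG}. We know of no later work that reduces the number.

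This paper answers both questions and removes the cardinality constraint.
\begin{enumerate}
\item Five auxiliary variables characterise every random vector with finite support, whatever its probabilities and its number of components (Theorem \ref{thm:five}).
\item Three variables with finite alphabets suffice when the probabilities are rational (Theorem \ref{thm:three}).
\item If all auxiliary alphabets must be finite, the worst-case number lies between $\lceil\log_2 n\rceil-1$ and $\lfloor\log_2 n\rfloor+5$ (Theorem \ref{thm:finite}). Hence the infinite alphabets used in the first result cannot be avoided.
\end{enumerate}

Our starting point is that entropies can force a distribution to be uniform. This was observed by Zhang and Yeung \cite{ZY}, and we use the form due to Chen and Yeung \cite{CY}. Li built on the same observation to encode tilings by entropy constraints \cite{Li1}, and to define particular distributions by first-order formulae with quantifiers over random variables \cite{Li2}. The upper bound in Theorem \ref{thm:finite} adapts the switch variables of \cite{Li1}. The arithmetic of the entropy of a rational distribution, which we also use, appears in \cite{Lei}. Recent papers \cite{MR,CC} study the set of entropy values obtained from \emph{all} extensions of a pair by one or two variables. Here a \emph{single} entropy vector has to determine the distribution.

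\subsubsection*{Organization}
Section \ref{sec:arrays} formulates the problem, introduces square arrays and treats rational distributions. Section \ref{sec:five} constructs the five auxiliary variables and states the main theorem. Section \ref{sec:lower} deals with finite alphabets and lower bounds. The longer proofs are in the appendices.

\section{Auxiliary Variables from Square Arrays}\label{sec:arrays}

All random variables take finitely or countably many values and have finite entropy. Logarithms are natural unless stated otherwise, and $\one_y$ is the unit vector at $y$. Throughout, $X=(X_1,\ldots,X_M)$ has distribution $p$ and finite support $\X$ of size $n\ge2$.

\begin{definition}[Characterisation]
Let $K_1,\ldots,K_k$ be jointly distributed with $X$. A \emph{realisation} is any family $(X_1^*,\ldots,X_M^*,K_1^*,\ldots,K_k^*)$ such that
\[
H(X^*_m,m\in\alpha,\;K^*_i,i\in\beta)=H(X_m,m\in\alpha,\;K_i,i\in\beta)
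\]
for all sets of indices $\alpha,\beta$. We say that $K_1,\ldots,K_k$ \emph{characterise} $X$ if, in every realisation, $X^*$ is distributed as $(\sigma_1(X_1),\ldots,\sigma_M(X_M))$ for some injective maps $\sigma_1,\ldots,\sigma_M$.
\end{definition}

Nothing is assumed about the alphabets of a realisation. Functional dependencies and conditional independencies pass to every realisation. We also use the fact that $H(\sigma(W))=H(W)$ forces $\sigma$ to be injective on the support of $W$.

\subsection{Arrays and Their Spectra}

\begin{lemma}[Uniformity \cite{ZY,CY}]\label{lem:unif}
Suppose that $A,B,C$ are pairwise independent and $H(A|B,C)=H(B|A,C)=0$. Then $A$ and $B$ are uniform on finite sets of the same size.
\end{lemma}
\begin{IEEEproof}
For any values $a,b$, there is a value $c$ with $\Pr(a,b,c)>0$. Then $\Pr(a)\Pr(c)=\Pr(a,b,c)=\Pr(b)\Pr(c)$, so $\Pr(a)=\Pr(b)$.
\end{IEEEproof}

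\begin{definition}[Arrays]
Let $A,B$ be independent and uniform on sets of size $N$. An \emph{array of order $N$} is a function $F$ of $(A,B)$. Let $q$ be its distribution. The \emph{deviation} of row $a$ is the vector
\[
\Delta_a(y)\triangleq N\big(\Pr(F=y|A=a)-q_y\big).
\]
We call $\Delta_a(y)/q_y$ the \emph{ratio} of $(a,y)$. The \emph{row spectrum} assigns to each $\lambda\ne0$ the sum $\nu(\lambda)$ of $q_y$ over all pairs $(a,y)$ with ratio $\lambda$. Column deviations $\Delta'_b$ and the column spectrum are defined in the same way using $B$.
\end{definition}

The next lemma shows that, for suitable $N$, one mutual information carries an entire spectrum.

\begin{lemma}[Rigidity of spectra]\label{lem:spec}
Fix a positive distribution $\pi$ on a finite set and a positive integer $d$ such that $d\pi$ is integral. Fix two finite lists $\U,\U'$ of integer vectors on that set, such that every vector has coordinate sum zero and each list has sum zero. For all sufficiently large primes $Q$, the following hold with $N=dQ$.
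\begin{enumerate}
\item (Existence) There is an array of order $N$ with distribution $\pi$ whose row and column deviations are $\U$ and $\U'$, padded with zero vectors.
\item (Rigidity) Let $F$ be any such array. Let $F^*$ be an array of order $N$ with
\[
H(F^*)=H(F),\quad I(F^*;A)=I(F;A),\quad I(F^*;B)=I(F;B).
\]
Then all probabilities of $F^*$ are multiples of $1/d$, and $F^*$ has the same row and column spectra as $F$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:arrays}.
\end{IEEEproof}

\subsection{Rational Distributions}

\begin{theorem}[Rational Case]\label{thm:three}
If all probabilities of $X$ are rational, then $X$ is characterised by three auxiliary variables with finite alphabets. They may be taken to be $A$, $B$ and $A+B$, where $A,B$ are independent and uniform on some $\mathbb Z_N$, and $X$ is a function of $(A,B)$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:arrays}.
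\end{IEEEproof}

\section{Distribution Characterisation by Five Variables}\label{sec:five}

A general distribution has $n-1$ real parameters, whereas the number of available entropies does not grow with $n$. We will store the distribution in the digits of a real number. The main difficulty is to force every realisation to use the same encoding.

\subsection{Encoding the Distribution}

Fix an integer $J\ge5/\min_xp_x$, and put $r=1-3^{-J}$ and $\rho=4^{-J}$. On the quadrant $\D=\{0,1,2,\ldots\}^2$, define the distribution
\[
\mu(i,j)\triangleq(1-r)(1-\rho)\,r^i\rho^j .
\]
These masses are pairwise distinct, because the exponent of $3$ in $r^i\rho^j$ determines $i$.

\begin{lemma}[Labelling]\label{lem:label}
Let $D=(D_1,D_2)$ have distribution $\mu$. There is a map $f:\{0,1,\ldots\}\to\X$ such that $f(D_1+D_2)$ has distribution $p$, and $f$ takes every value of $\X$ on any $J$ consecutive integers.
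\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:five}.
\end{IEEEproof}

The masses of the diagonals $i+j=t$ decay slowly, which allows $f$ to produce arbitrary real probabilities. The same labels $f(0),f(1),\ldots$ appear along the axis $i=0$. There the masses decay so quickly that comparisons between labels can be read off as digits.

\subsection{Construction of Auxiliary Random Variables}\label{sec:constr}

Let $R_j=\{(0,t):t\ge j\}$, $R=R_0$ and $S=\{(t,0):t\ge0\}$. Complements are taken in $\D$.

We build a finite forest whose vertices are copies of $\D$. An edge $e=vv'$ glues a subset $Y_{e,v}$ of the copy $v$ to a subset $Y_{e,v'}$ of the copy $v'$ by a translation. The types of edge are as follows.
\begin{center}
\begin{tabular}{c|c|c}
type & sets glued & translation\\ \hline
$\hh$ & $\D$ to $R^c$ & $(1,0)$\\
$\dd$ & $R^c$ to $S^c$ & $(-1,1)$\\
$j\in\{1,\ldots,J\}$ & $R$ to $R_j$ & $(0,j)$\\
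$=$ & a set to itself & $(0,0)$
\end{tabular}
\end{center}
The forest consists of an isolated vertex $0$ and the following $J+2$ trees:
\begin{align}
&[\D]\link{\hh}[R^c\,|\,R]\link{=}[R\,|\,R^c]\link{\dd}[S^c\,|\,S]\link{=}\text{mirror image},\label{tree1}\\
&[\D]\link{\hh}[R^c\,|\,R]\link{j}[R_j\,|\,R_j^c]\link{=}\text{mirror image}\qquad(1\le j\le J),\label{tree2}\\
&[\D]\link{\hh}[R^c\,|\,R]\link{1}[R_1\,|\,R^c\,|\,\{(0,0)\}]\link{=}\text{mirror image}.\label{tree3}
\end{align}
Each bracket is one vertex and displays a partition of $\D$. Each edge uses the parts written next to it. In \eqref{tree3}, the middle part $R^c$ of the third vertex is glued to an additional leaf $[\D]$ by an edge of type $\hh$. The mirror image is a second copy of the half shown, including the additional leaf, written in reverse order. Every point outside the copy $0$ is thus glued to exactly one other point.

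Colour the vertices of each tree \emph{upper} and \emph{lower}, so that neighbours have different colours. All the numbers $\mu(Y_{e,v})$ are rational and there are no cycles. Hence there is an integer vector $u$ with $u_0=0$, positive on upper vertices and negative on lower ones, such that
\begin{equation}\label{eq:balance}
|u_v|\,\mu(Y_{e,v})=|u_{v'}|\,\mu(Y_{e,v'})\triangleq L_e\qquad\text{for every edge }e=vv'.
\end{equation}
Since $\sum_{e\ni v}L_e=|u_v|$, we have $\sum_vu_v=0$.

Lemma \ref{lem:param} in Appendix \ref{app:five} supplies a rational distribution $\pi$ on the vertices, positive integers $\kappa_v$ for $v\neq0$, and an order $N$. Let $A,B$ be independent and uniform on $\mathbb Z_N$. Let $V$ be the array given by Lemma \ref{lem:spec} for $\pi$ and the lists
\begin{equation}\label{eq:lists}
\U=(u,-u),\qquad \U'=\big(\pm\kappa_v(\one_v-\one_0):v\ne0\big).
\end{equation}
Let $D\sim\mu$ be independent of $(A,B)$, and set
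\[
X=f(D_1+D_2),\qquad C=(A+B,D).
\]
Finally, let $T$ be the equivalence class, under the gluing, of the point $D$ in the copy $V$.

\begin{theorem}[General Case]\label{thm:five}
Every random vector $X$ with finite support is characterised by five auxiliary variables, namely $A,B,C,V,T$ above. The joint distribution of these five variables depends only on $J$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:five}.
\end{IEEEproof}

\begin{remark}
For a network with source set $\mathcal S$ and edge set $\mathcal E$, the bound in \cite[Definition 7]{TCG} uses polymatroids on $|\mathcal S|+|\mathcal E|+2^{n-1}-1$ elements. By Theorem \ref{thm:five}, source constraints that determine the distribution can be written with $|\mathcal S|+|\mathcal E|+5$ elements. As in \cite{TCG}, the characterisation concerns entropy functions of actual random variables. We make no claim that the polymatroid or almost entropic relaxation is tight.
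\end{remark}

\section{Finite Alphabets and Lower Bounds}\label{sec:lower}

The variables $C$ and $T$ take infinitely many values. The next theorem gives the cost of forbidding this, up to an additive constant.

\begin{theorem}[Finite Alphabets]\label{thm:finite}
Consider only auxiliary variables with finite alphabets.
\begin{enumerate}
\item (Upper bound) Every $X$ is characterised by $\lfloor\log_2n\rfloor+5$ binary auxiliary variables. If $M=1$, then $\lfloor\log_2n\rfloor+3$ suffice.
\item (Lower bound) Fix the support $\X$. For Lebesgue almost every $p$, any characterisation uses at least $\log_2n-M$ variables. This remains true if realisations are required to use the original alphabets.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:finite}.
\end{IEEEproof}

In Theorems \ref{thm:three} and \ref{thm:five}, $X$ is a function of the auxiliary variables. Among constructions of this kind, Theorem \ref{thm:three} is optimal.

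\begin{proposition}[Two Variables]\label{prop:two}
Let $X$ be a scalar with distribution $(\frac12,\frac18,\frac18,\frac18,\frac18)$. No pair $A,B$ with $H(X|A,B)=0$ characterises $X$, even if infinite alphabets are allowed.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:finite}.
\end{IEEEproof}

\section{Conclusion}

A fixed number of auxiliary random variables represents the correlation among finitely supported sources without any loss, and no cardinality constraint is needed. Five variables always suffice, and three suffice for rational probabilities. With finite alphabets the optimal number is $\log_2n+O(1)$.

We have not determined the best constant in Theorem \ref{thm:five}. It is $3$, $4$ or $5$ when $X$ is required to be a function of the auxiliary variables. Without that requirement we have not excluded $2$.

\appendices

\section{Arrays and the Rational Case}\label{app:arrays}

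\subsection{Proof of Lemma \ref{lem:spec}}

First we prove existence. An integer matrix with zero row and column sums is a sum of matrices of the form $(\one_a-\one_{a'})(\one_y-\one_{y'})^{\mathsf T}$. Assign a row of the array to each member of $\U$ and a column to each member of $\U'$, and decompose both lists in this way.

For each term from $\U$, take a new column $b$ and prescribe the value $y'$ at $(a,b)$ and the value $y$ at $(a',b)$. Exchanging these two values adds the term to the row deviations and does not change the column deviations. Treat the terms from $\U'$ symmetrically, using new rows.

At most $s$ rows and $s$ columns are involved, where $s$ does not depend on $Q$. Number the rows from $\{0,1,\ldots,s-1\}$ and the columns from $\{0,s,\ldots,(s-1)s\}$. For $N\ge s^2$, the prescribed cells have distinct sums $a+b$ in $\mathbb Z_N$. So for large $Q$ there is a map $\phi$ on $\mathbb Z_N$, taking each value $y$ exactly $N\pi_y$ times, such that the array $\phi(a+b)$ has all the prescribed values. Its deviations are zero. Performing the exchanges gives the required array.

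Next we prove rigidity. Assume $Q>d^2$. Let $F^*$ have distribution $q$, and let $n_y=N^2q_y$ be the number of cells with value $y$. Equality of the entropies means that
\begin{equation}\label{eq:prod}
\prod_yn_y^{n_y}=\prod_v(N^2\pi_v)^{N^2\pi_v}.
\end{equation}
The exponent of $Q$ on the right is $2N^2$. On the left, $\sum_yn_y=N^2$ and every $n_y$ is less than $Q^3$. Hence $Q^2$ divides every $n_y$. It follows that each $q_y$ is a multiple of $1/d^2$, and that all deviations $\Delta_a(y)$ of $F^*$ are multiples of $1/d$.

Put $\eta(x)=(1+x)\log(1+x)-x$. Each row deviation has coordinate sum zero, so an array with row spectrum $\nu$ has mutual information
\begin{equation}\label{eq:mi}
\frac1N\sum_\lambda\nu(\lambda)\,\eta(\lambda/N)
\end{equation}
with $A$. The spectrum $\nu$ of $F$ does not depend on $Q$, so $I(F;A)=O(N^{-3})$. Pinsker's inequality gives
\[
\sum_{a,y}\Delta_a(y)^2\le2N^3I(F^*;A)=O(1).
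\]
Therefore the number and the size of the non-zero deviations of $F^*$ are bounded independently of $Q$. For large $Q$, some row has deviation zero, so every $Nq_y=dQq_y$ is an integer. As $d^2q_y$ is an integer and $Q\nmid d$, the number $dq_y$ is an integer.

The same bounds show that the row spectrum $\nu^*$ of $F^*$ lies in a finite set that does not depend on $Q$. For each $\nu^*\ne\nu$ in this set, consider
\[
G(x)=\sum_\lambda\big(\nu^*(\lambda)-\nu(\lambda)\big)\eta(\lambda x),\qquad
G''(x)=\sum_\lambda\big(\nu^*(\lambda)-\nu(\lambda)\big)\frac{\lambda^2}{1+\lambda x}.
\]
The rational function $G''$ has a pole. So $G$ is analytic near $0$ and not identically zero, and $G(1/N)\ne0$ for all large $N$. Take $Q$ so large that this holds for each of the finitely many $\nu^*\neq\nu$. Then \eqref{eq:mi} forces $\nu^*=\nu$. The argument for columns is identical.

\subsection{Proof of Theorem \ref{thm:three}}

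Let $d$ be the least common denominator of $p$. For an integer vector $u$ on $\X$ with sum zero, and a non-empty proper subset $\beta$ of $\X$, put
\[
\lambda_\beta=\sum_{x\in\beta}u_x\Big/\sum_{x\in\beta}p_x,\qquad\lambda_x=\lambda_{\{x\}}.
\]
We choose $u$ with two properties.
\begin{enumerate}
\item[(a)] The numbers $\lambda_\beta$ are distinct, and $|\lambda_\beta|>d$.
\item[(b)] $|\sum_x\alpha_x\lambda_x|>d$ whenever $d\alpha$ is an integer vector, $0\le\alpha\le p$ and $\alpha\notin\{0,p\}$.
\end{enumerate}
On the space of vectors with sum zero, the $\lambda_\beta$ are distinct non-zero linear forms. The form in (b) vanishes identically only if $\alpha$ is proportional to $p$. This is excluded, because the integers $dp_x$ have greatest common divisor one. So it suffices to take $u$ outside finitely many hyperplanes and multiply it by a large integer.

Let $\U$ consist of $u$ together with vectors of the form $\one_x-\one_{x'}$ that sum to $-u$, and let $\U'$ be empty. Represent $X$ as the array given by Lemma \ref{lem:spec}. Each $X_m$ is then an array whose non-zero deviations do not depend on $Q$. Take $Q$ so large that the rigidity statement holds for $X$ and for every $X_m$.

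Call a ratio \emph{large} if its absolute value exceeds $d$. Only the row with deviation $u$ has large ratios. The large ratios of $X$ are the $\lambda_x$, and $\nu(\lambda_x)=p_x$. The large ratios of a non-constant $X_m$ are the $\lambda_\beta$, where $\beta$ runs over the blocks of the partition of $\X$ induced by $X_m$.

Now take a realisation. By Lemma \ref{lem:unif}, $X^*$ is an array of order $N$, so Lemma \ref{lem:spec} applies to it. Choose a row $a$ containing a large ratio. Let $\alpha_x$ be the total probability of those values of $X^*$ that have ratio $\lambda_x$ in this row. Then $d\alpha$ is integral, $0\le\alpha\le p$ and $\alpha\ne0$. The deviation of the row sums to zero and its remaining ratios are not large, so $|\sum_x\alpha_x\lambda_x|\le d$. By (b), $\alpha=p$.

Thus every value $y$ of $X^*$ has ratio $\lambda_{\sigma(y)}$ in row $a$, for a map $\sigma$ with $\sigma(X^*)\sim p$. Since $H(X^*)=H(X)$, the map $\sigma$ is a bijection. Use it to identify the support of $X^*$ with $\X$. Row $a$ then has deviation $u$.

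If $X_m$ is constant, so is $X_m^*$. Otherwise, each block $\beta$ of the partition induced by $X_m^*$ has the large ratio $\lambda_\beta$ in row $a$. The spectra of $X_m^*$ and $X_m$ agree, so by (a) the set $\beta$ is a block of $X_m$. Hence $X_m^*$ and $X_m$ induce the same partition of $\X$ for every $m$, which proves the theorem.

\section{Proof of Theorem \ref{thm:five} -- General Case}\label{app:five}

\subsection{Proof of Lemma \ref{lem:label}}

Put $c=(1-r)(1-\rho)$ and $s_t=\Pr(D_1+D_2=t)$. We have $r^J\ge1/2$, $J\geq 5n$ and $\rho/r\le1/2$. The last inequality gives $cr^t\le s_t\le2cr^t$.

Reserve a different residue class modulo $J$ for each $x\in\X$, and let $f=x$ on that class. Its mass is at most $2(1-r)/(1-r^J)\le4/J<p_x$.

Label the unreserved integers in increasing order. Give each one a label $x$ with the largest deficit, where the deficit is $p_x$ minus the mass already assigned to $x$. When $t$ is reached, the deficits sum to the unreserved mass from $t$ onwards. At least $J-n\ge4n$ of the integers $t,\ldots,t+J-1$ are unreserved, and each has mass at least $cr^{t+J}\ge s_t/4$. So the largest deficit is at least $s_t$, and no deficit becomes negative. The sum of the deficits tends to zero, which proves the lemma.

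\subsection{Choice of the Parameters}

Let $\psi(a,b)=(a+b)\log(a+b)-a\log a-b\log b$. For a function $g$ on $\D$ and an edge $e=vv'$, let $y_e$ be the probability, under $\mu$ conditioned on $Y_{e,v}$, that $g$ takes different values at a point and at the point glued to it. This is the same from either end of $e$ and depends only on the type of $e$. It is zero for the type $=$. We write $y=(y_\hh,y_\dd,y_1,\ldots,y_J)$. In particular,
\begin{equation}\label{eq:digits}
y_j=(1-\rho)\sum_{t\,:\,g(0,t)\ne g(0,t+j)}\rho^t .
\end{equation}

Let $Z=g(D)$. If a vertex is drawn from a distribution $\pi'$, independently of $D$, then by \eqref{eq:balance} the entropy of $Z$ given the gluing class is
\[
\Psi_y(\pi')\triangleq\sum_{e=vv'}y_eL_e\,\psi\Big(\frac{\pi'_v}{|u_v|},\frac{\pi'_{v'}}{|u_{v'}|}\Big).
\]
Conditioning on a row or column with deviation $\Delta$ replaces $\pi$ by $\pi+\Delta/N$. We therefore obtain three linear forms in $y$:
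\begin{equation}\label{eq:forms}
\begin{aligned}
H(Z|T)&=F_1(y)\triangleq\Psi_y(\pi),\\
N^3I(Z;A|T)&=F_2(y)\triangleq N^2\sum_{\Delta\in\U}\big(\Psi_y(\pi)-\Psi_y(\pi+\Delta/N)\big),\\
N^3I(Z;B|T)&=F_3(y)\triangleq N^2\sum_{\Delta\in\U'}\big(\Psi_y(\pi)-\Psi_y(\pi+\Delta/N)\big).
\end{aligned}
\end{equation}

List the edges tree by tree, starting with \eqref{tree1}, and from left to right within each tree. In \eqref{tree3}, the edge to an additional leaf is placed between the other two edges at its vertex. The edges at any vertex are then consecutive. So the list orders the upper vertices, and it also orders the lower vertices. Define the \emph{weight} of a vertex $v\ne0$ to be $w_v=\pi_v/|u_v|$.

\begin{lemma}[Parameters]\label{lem:param}
One can choose $\pi$, positive integers $\kappa_v$ and $N=dQ$, depending only on $J$, such that Lemma \ref{lem:spec} holds for \eqref{eq:lists} and the following are true.
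\begin{enumerate}
\item[(P1)] The weights increase strictly along the upper vertices and decrease strictly along the lower vertices. Every upper weight exceeds every lower weight.
\item[(P2)] The $\kappa_v$ satisfy no non-trivial linear relation with coefficients in $\{0,\pm1,\pm2\}$.
\item[(P3)] $\pi_v=\ell_v/d$, where the $\ell_v$ are distinct primes, each larger than all the numbers $|u_{v'}|$ and $\kappa_{v'}$.
\item[(P4)] The $2\times2$ matrix of the coefficients of $y_\hh,y_\dd$ in $F_1,F_2$ is invertible.
\item[(P5)] Eliminating $y_\hh,y_\dd$ from $F_3$ by means of $F_1,F_2$ leaves a positive multiple of a form $\sum_{j=1}^J\gamma_jy_j$ with $4^{-j}<\gamma_j<2\cdot4^{-j}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Taylor's theorem gives
\[
2\psi(a,b)-\psi(a+a\alpha,b+b\beta)-\psi(a-a\alpha,b-b\beta)=\frac{ab}{a+b}(\alpha-\beta)^2+O(\alpha^4+\beta^4).
\]
Hence, as $N\to\infty$, the coefficients contributed by an edge $e=vv'$ to $F_1,F_2,F_3$ tend respectively to
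\[
L_e\,\psi(w_v,w_{v'}),\qquad
L_e\Big(\frac1{w_v}+\frac1{w_{v'}}\Big),\qquad
L_e\frac{w_vw_{v'}}{w_v+w_{v'}}\Big(\frac{\kappa_v^2}{\pi_v^2}+\frac{\kappa_{v'}^2}{\pi_{v'}^2}\Big).
\]
Conditions (P4) and (P5) define an open set of triples of forms. So it suffices to satisfy them for the limiting forms and then to take $Q$ large.

Start with weight $3$ on all upper vertices, weight $2$ on the lower vertices of \eqref{tree1}, and weight $1$ on the other lower vertices. The ratio of the second coefficient to the first is $5/(6\psi(3,2))$ on the edges of \eqref{tree1}. On all other edges it has the larger value $4/(3\psi(3,1))$. The type $\dd$ occurs only in \eqref{tree1}, while the type $\hh$ also occurs elsewhere. Hence (P4) holds. A small perturbation of the weights gives (P1) as well. Multiply all weights by a small constant so that $\sum_{v\ne0}w_v|u_v|<1$, and let $\pi_0$ be the remaining mass. This preserves (P1) and (P4).

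Next, allow real $\kappa_v\geq0$. Let them vanish except at one vertex $[R_j\,|\,R_j^c]$ in each tree \eqref{tree2}. The edges at that vertex have the types $j$ and $=$. So these $J$ values can be chosen to make the limit of $F_3$ equal to $\frac32\sum_j4^{-j}y_j$, which satisfies (P5). Perturb $\kappa$ to a positive rational vector satisfying (P2). Then clear denominators, which only rescales the limit of $F_3$.

Finally, for every $\epsilon>0$, the number of primes in $[x,(1+\epsilon)x]$ tends to infinity with $x$. So $\pi$ can be approximated arbitrarily well by distributions satisfying (P3). A close enough approximation preserves the other conditions.
\end{IEEEproof}

\subsection{Analysis of an Arbitrary Realisation}

In the construction, $A,B,C$ satisfy the hypotheses of Lemma \ref{lem:unif}. Moreover,
\begin{gather}
H(V|A,B)=H(T|A,B,C)=H(C|A,B,T)=0,\label{id1}\\
H(X|C)=H(X|V,T)=0,\label{id2}\\
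I(T;A,B|V)=I(T;A)=0,\label{id3}\\
H(T|V)=H(\mu),\qquad H(V|T)=\sum_{e=vv'}L_e\,\psi(w_v,w_{v'}).\label{id4}
\end{gather}
These identities use that $(V,T)$ determines $D$. To see that $I(T;A)=0$, let $\delta$ in the copy $v$ be glued to $\delta'$ in the copy $v'$. A translation multiplies all masses by the same factor, so \eqref{eq:balance} gives $u_v\mu(\delta)+u_{v'}\mu(\delta')=0$. Thus the row deviations $\pm u$ do not change the distribution of $T$.

From now on, $(X,A,B,C,V,T)$ denotes an arbitrary realisation, with the stars omitted. It satisfies \eqref{id1}--\eqref{id4}. By Lemma \ref{lem:unif}, $V$ is an array of order $N$.

\emph{Step 1: the array.}
By Lemma \ref{lem:spec}, the probabilities of $V$ have the form $k_i/d$ with integers $k_i$. The value of $H(V)$ gives $\prod_ik_i^{k_i}=\prod_v\ell_v^{\ell_v}$. Comparing exponents of $\ell_v$ shows that exactly one $k_i$ is divisible by $\ell_v$, and that it equals $\ell_v$. These values exhaust the total mass. So we may identify the values of $V$ with the vertices in such a way that $V\sim\pi$.

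All deviations are now integers. In the construction, a non-zero ratio at $v$ has the form $di/\ell_v$ with $0<|i|<\ell_v$. Such a ratio cannot occur at any other vertex. Equality of the spectra therefore shows that, for each $v$, the multisets $\{\Delta_a(v)\}_a$ and $\{\Delta'_b(v)\}_b$ are as in the construction.

In particular, each $v\ne0$ has deviation $u_v$ in one row, $-u_v$ in one row and $0$ in all other rows. In any column, the entry at $v\ne0$ is $0$ or $\pm\kappa_v$, and the entry at $0$ is $0$ or some $\pm\kappa_{v'}$. These entries sum to zero. By (P2), the non-zero column deviations are exactly the members of $\U'$.

\emph{Step 2: all vertices carry the same masses.}
Put $\tau_v(t)=\Pr(T=t|V=v)$. By \eqref{id2}, $X$ is a function of $(V,T)$. For $\theta>0$, let $k_v(x,\theta)$ be the number of values $t$ such that $\tau_v(t)=\theta$ and $X=x$ at $(v,t)$. This number is finite.

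Given $B=b$, the variables $C$ and $(A,T)$ determine each other. By \eqref{id3}, the pair $(a,t)$ has conditional probability $\tau_{V(a,b)}(t)/N$. Also, $C$ is independent of $B$ and determines $X$. Hence
\[
\sum_v\big(N\pi_v+\Delta'_b(v)\big)\,k_v(x,\theta)
\]
is the number of values of $C$ that have probability $\theta/N$ and give $X=x$. This does not depend on $b$. Comparing the two columns $\pm\kappa_v(\one_v-\one_0)$ yields
\begin{equation}\label{eq:same}
k_v(x,\theta)=k_0(x,\theta)\qquad\text{for all }v,x,\theta.
\end{equation}

\emph{Step 3: the forest.}
Since $T$ is independent of $A$,
\begin{equation}\label{eq:rowrel}
\sum_v\Delta_a(v)\,\tau_v(t)=0\qquad\text{for all }a,t.
\end{equation}
Fix $t$, and consider the numbers $|u_v|\tau_v(t)$ for $v\ne0$. Applying \eqref{eq:rowrel} to a row with $\Delta_a(v)\ne0$ shows that none of them exceeds the sum of the others.

Lay these numbers out as the lengths of consecutive arcs that fill a circle. Let $z_t(v,v')$ be the length of the part of arc $v$ that is antipodal to arc $v'$. (If all lengths vanish, put $z_t=0$.) The matrix $z_t$ is symmetric, has zero diagonal and has row sums $|u_v|\tau_v(t)$. Consequently,
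\begin{equation}\label{eq:split}
\big(\pi_v\tau_v(t)\big)_v=\pi_0\tau_0(t)\one_0+\sum_{\{v,v'\}}z_t(v,v')\,(w_v\one_v+w_{v'}\one_{v'}).
\end{equation}
Put $z=\sum_tz_t$. Concavity of entropy gives
\begin{equation}\label{eq:conc}
H(V|T)\ge\sum_{\{v,v'\}}z(v,v')\,\psi(w_v,w_{v'}).
\end{equation}
The summands in \eqref{eq:split} have different supports. By strict concavity, equality in \eqref{eq:conc} requires that only one of them is non-zero for each $t$.

We now use the classical exchange argument for transportation problems (see \cite{Hof}). Minimise $\sum_{v,v'}z'(v,v')\psi(w_v,w_{v'})$ over all non-negative matrices $z'$ with row and column sums $|u_v|$. We have $\partial^2\psi/\partial a\,\partial b=1/(a+b)>0$. So a minimiser has no two positive entries $(v_1,v_1')$ and $(v_2,v_2')$ with
\begin{equation}\label{eq:cross}
w_{v_1}<w_{v_2}\quad\text{and}\quad w_{v_1'}<w_{v_2'},
\end{equation}
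since moving mass to $(v_1,v_2')$ and $(v_2,v_1')$ would lower the cost. Only one feasible matrix avoids \eqref{eq:cross}. Indeed, its entry in the row of least weight and the column of greatest weight must exhaust that row or that column, and one continues by induction.

By (P1), the symmetric matrix with entry $L_e$ on each edge $e$, and zero elsewhere, avoids \eqref{eq:cross}. It is therefore the unique minimiser. By \eqref{id4}, $z$ equals this matrix and equality holds in \eqref{eq:conc}. Thus each value $t$ either occurs only with $V=0$, or \emph{belongs to} one edge $e=vv'$. In the second case it occurs only with $V\in\{v,v'\}$, and
\begin{equation}\label{eq:ratio}
\frac{\tau_{v'}(t)}{\tau_v(t)}=\frac{|u_v|}{|u_{v'}|}=\frac{\mu(Y_{e,v'})}{\mu(Y_{e,v})}.
\end{equation}

\emph{Step 4: the geometric distribution.}
By \eqref{eq:same}, the series $\zeta(s)=\sum_t\tau_v(t)^s$, for $s\ge1$, does not depend on $v$. We follow the tree \eqref{tree3} from the left, using \eqref{eq:ratio}.

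At the first vertex, all values belong to the first edge. At the second vertex these values contribute $r^s\zeta$, so the second edge contributes $(1-r^s)\zeta$ there. At the third vertex, the second edge contributes $\rho^s(1-r^s)\zeta$ and the edge to the additional leaf contributes $r^s\zeta$. Let $\theta_1,\theta_2,\ldots$ be the remaining masses at the third vertex. Then
\[
\sum_k\theta_k^s=(1-r^s)(1-\rho^s)\zeta(s),\qquad\text{so}\qquad\zeta(s)=\sum_{k,i,j}(\theta_kr^i\rho^j)^s .
\]
A summable multiset of positive numbers is determined by its power sums: let $s\to\infty$ to find the largest element and its multiplicity, remove it, and repeat. So each $\tau_v$ is, up to relabelling, the product of $\mu$ and the distribution proportional to $(\theta_k)$. Since $H(T|V)=H(\mu)$, the second factor is a point mass.

\emph{Step 5: the gluing.}
The masses of $\mu$ are distinct, so we can define $D\in\D$ by $\mu(D)=\tau_V(T)$. Given $V=v$, the variables $D$ and $T$ determine each other, and $D\sim\mu$. By \eqref{id3}, $D$ is independent of $(A,B)$. By \eqref{eq:same}, $X=g(D)$ for a single function $g=(g_1,\ldots,g_M)$.

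We claim that the values belonging to each edge $e=vv'$ glue $Y_{e,v}$ to $Y_{e,v'}$ as in Section \ref{sec:constr}. Suppose that this is known for all edges at $v$ other than $e$. Then the values belonging to $e$ occupy the remaining set $Y_{e,v}$. By \eqref{eq:ratio} and the distinctness of the masses, each point of this set is matched with its translate in the copy $v'$. Removing leaves one at a time proves the claim.

\emph{Step 6: the digits.}
We first check that \eqref{eq:forms} holds in the realisation for $Z=X_m=g_m(D)$. For $F_1$ and $F_3$ this follows from Steps 1 and 5. For $F_2$, apply \eqref{eq:rowrel} to a value belonging to $e=vv'$. This gives $\Delta_a(v)/|u_v|=-\Delta_a(v')/|u_{v'}|$. So $(\Delta_a(v),\Delta_a(v'))$ equals $(u_v,u_{v'})$ in one row, its negative in one row, and zero in the others. Each edge therefore contributes to $I(Z;A|T)$ exactly as in \eqref{eq:forms}.

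Let $f_m$ be the $m$th component of $f$. Let $y^*$ and $y$ be the vectors associated with $g_m$ and with $(i,j)\mapsto f_m(i+j)$. The entropies of the realisation and of the construction agree, so $F_i(y^*)=F_i(y)$ for $i=1,2,3$. By (P5) and \eqref{eq:digits},
\[
\sum_{(t,j):\,g_m(0,t)\ne g_m(0,t+j)}\gamma_j\rho^t
=\sum_{(t,j):\,f_m(t)\ne f_m(t+j)}\gamma_j\rho^t ,
\]
where $t\ge0$ and $1\le j\le J$. Order the pairs $(t,j)$ by $k=Jt+j$. The $k$th number $\gamma_j\rho^t$ lies between $4^{-k}$ and $2\cdot4^{-k}$, so it exceeds the sum of all later ones. Hence the two sums run over the same pairs. In other words,
\begin{equation}\label{eq:iff}
g_m(0,t)=g_m(0,t')\iff f_m(t)=f_m(t')
\end{equation}
whenever $|t-t'|\le J$.

By Lemma \ref{lem:label}, successive occurrences of a value of $f$ are at most $J$ apart. So $g_m(0,t)$ depends only on $f(t)$. All values of $f$ occur on $\{0,\ldots,J-1\}$, so \eqref{eq:iff} holds for all $t,t'$. Thus $g_m(0,t)=\sigma_m(f_m(t))$ for an injective map $\sigma_m$.

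We have also shown that $y_j^*=y_j$ for $1\le j\le J$. By (P4), it follows that $y^*_\dd=y_\dd=0$. Therefore $g_m$ is constant on each diagonal $i+j=t$, and
\[
X_m=\sigma_m\big(f_m(D_1+D_2)\big),\qquad m=1,\ldots,M .
\]
Since $f(D_1+D_2)$ has distribution $p$, Theorem \ref{thm:five} is proved.

\section{Proofs for Section \ref{sec:lower}}\label{app:finite}

\subsection{Proof of Theorem \ref{thm:finite}: Upper Bound}

We begin with a scalar $W$ that has fewer than $2^l$ values. Let $\sigma$ map its values injectively to non-empty subsets of $\{1,\ldots,l\}$. Let $A,B$ be fair bits such that $A,B,W$ are independent. Following the idea of the switches in \cite{Li1}, put $Y_i=A\oplus B$ if $i\in\sigma(W)$, and $Y_i=0$ otherwise. We show that $A,B,Y_1,\ldots,Y_l$ characterise $W$.

Take a realisation and write $Y^*=(Y_1^*,\ldots,Y_l^*)$. Lemma \ref{lem:unif}, applied with $(W^*,Y^*)$ as the third variable, shows that $A^*,B^*$ are independent fair bits. They are jointly independent of $W^*$.

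Given $W^*=w$, the vector $Y^*$ is a function of $(A^*,B^*)$. It is independent of each bit, and together with either bit it determines the other. Hence it is equivalent to $A^*\oplus B^*$. So each $Y_i^*$ is either constant or equivalent to $A^*\oplus B^*$. Let $\sigma^*(w)$ be the set of indices of the second kind. Then
\[
H(Y_i^*,i\in\beta\,|\,W^*)=\Pr\big(\sigma^*(W^*)\cap\beta\ne\emptyset\big)\log2
\]
for every $\beta$. By inclusion--exclusion, $\sigma^*(W^*)$ has the same distribution as $\sigma(W)$. Since $H(W^*)=H(W)$, the map $\sigma^*$ is injective. Taking $W=X$ and $l=\lfloor\log_2n\rfloor+1$ settles the case $M=1$.

For a vector, adjoin a bit $K$ with $\Pr(X=x,K=1)=\theta_x\in(0,p_x)$. Apply the scalar construction to $W=(X,K)$, with $l=\lfloor\log_2n\rfloor+2$. This uses $l+3$ auxiliary bits in total. In any realisation, we may identify the support of $W^*$ with $\X\times\{0,1\}$ so that probabilities are preserved. It remains to identify the partitions induced by the $X_m^*$.

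For a partition $\Pi$ of $\X\times\{0,1\}$, let $H_\Pi(\theta)$ be its entropy. These are finitely many analytic functions of $\theta$. Choose $\theta$ so that two of them agree at $\theta$ only if they are identical.

The mass of a block $\beta$ is an affine function $L_\beta(\theta)$ whose linear part has coefficients in $\{0,\pm1\}$. The Laplacian of $H_\Pi$ is $-\sum_{\beta\in\Pi}|\nabla L_\beta|^2/L_\beta$. Two proportional non-constant functions $L_\beta$ are equal, because both are positive on the domain. So no poles cancel, and $H_\Pi$ determines the set of non-constant $L_\beta$.

For non-empty $\alpha\subseteq\X$, the function $\sum_{x\in\alpha}\theta_x$ arises only from the block $\alpha\times\{1\}$. Likewise, $\sum_{x\in\alpha}(p_x-\theta_x)$ arises only from $\alpha\times\{0\}$. Hence $K^*$ induces the same partition as $K$, and $(X_m^*,K^*)$ induces the same partition as $(X_m,K)$. Finally, $H(X_m)$ does not depend on $\theta$, so every block of $X_m^*$ has the form $\alpha\times\{0,1\}$. It follows that $X_m^*$ and $X_m$ induce the same partition.

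\subsection{Proof of Theorem \ref{thm:finite}: Lower Bound}

We use Wilkie's theorem that the ordered field of real numbers with the exponential function is o-minimal \cite{Wil}. In such a structure, definable maps do not increase dimension, and a definable subset of $\mathbb R^m$ of dimension less than $m$ has Lebesgue measure zero. Both facts follow from cell decomposition \cite[Chapters 3 and 4]{vdD}.

Suppose that $k<\log_2n-M$, and fix finite alphabets for $k$ auxiliary variables. For a joint distribution $P$ on the product of $\X$ and these alphabets, let $h(P)\in\mathbb R^{2^{M+k}-1}$ be its entropy vector. Let $s(P)$ be the list of the probabilities of $X$ in decreasing order. Let $\mathcal G$ be the set of those $P$ for which $h(P')=h(P)$ implies $s(P')=s(P)$, for all $P'$ on the same alphabets. Every characterising extension with these alphabets lies in $\mathcal G$.

The set $\mathcal G$ is definable, and $h(P)\mapsto s(P)$ is a well-defined definable map on $h(\mathcal G)$. Hence
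\[
\dim s(\mathcal G)\le2^{M+k}-1<n-1 .
\]
So the distributions $p$ that arise from $\mathcal G$ form a null subset of the simplex. There are only countably many choices of $k$ and of the alphabet sizes, which completes the proof.

\subsection{Proof of Proposition \ref{prop:two}}

Here entropies are in bits, so $H(X)=2$. Every non-negative number is the entropy of a finite tuple of independent, possibly biased, bits. We build a realisation in which $X^*$ is such a tuple. Its support size is then a power of two, and so it is not five. Put
\[
a=I(A;B|X)-I(A;B)=2-I(X;A)-I(X;B).
\]

If $a\le0$, all seven atoms of the information diagram of $(X,A,B)$ are non-negative. For each atom, take an independent tuple of bits with that entropy, and give it to the variables that contain the atom.

Suppose that $a>0$. The entropy function of a triple is determined by $a$, the three pairwise mutual informations, and the entropy of each variable given the other two. These seven numbers add under independent products.

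We use the triple $(X,A,B)=(U\oplus U',U,U')$, as in \cite{Mat}, where $U$ is a fair bit and $U'$ is an independent bit of entropy $s$. It contributes $s$ to $a$, contributes $1-s$ to $I(X;A)$, and contributes zero to the other five numbers.

Assume without loss of generality that $I(X;A)\ge I(X;B)$. If $a\le1$, take one such triple with $s=a$, noting that $1-a\le1-a/2\le I(X;A)$. If $a>1$, take one triple with $s=1-I(X;A)$, and a second one with the roles of $A,B$ exchanged and $s=1-I(X;B)$. In both cases the value of $a$ is attained and none of the other six numbers is exceeded. Supply the remainders by independent tuples of bits, each given to one variable or shared by two. This is the required realisation.

\begin{thebibliography}{99}

\bibitem{TCG}
S.~Thakor, T.~Chan, and A.~Grant, ``Capacity bounds for networks with correlated sources and characterisation of distributions by entropies,'' arXiv:1607.02822, 2016.

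\bibitem{GYJ}
A.~Gohari, S.~Yang, and S.~Jaggi, ``Beyond the cut-set bound: Uncertainty computations in network coding with correlated sources,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, pp.~5708--5722, 2013.

\bibitem{TCG2}
S.~Thakor, T.~Chan, and A.~Grant, ``Characterising probability distributions via entropies,'' arXiv:1602.03618, 2016.

\bibitem{ZY}
Z.~Zhang and R.~W. Yeung, ``A non-Shannon-type conditional inequality of information quantities,'' \emph{IEEE Trans. Inform. Theory}, vol.~43, pp.~1982--1986, 1997.

\bibitem{CY}
Q.~Chen and R.~W. Yeung, ``Characterizing the entropy function region via extreme rays,'' in \emph{IEEE Information Theory Workshop}, 2012.

\bibitem{Li1}
C.~T. Li, ``The undecidability of conditional affine information inequalities and conditional independence implication with a binary constraint,'' arXiv:2104.05634, 2021.

\bibitem{Li2}
C.~T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324, 2021.

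\bibitem{Lei}
T.~Leinster, ``Entropy modulo a prime,'' arXiv:1903.06961, 2019.

\bibitem{MR}
R.~Matveev and A.~Romashchenko, ``Beyond mutual information: Extension profiles and shape functions of random variable pairs,'' arXiv:2606.23849, 2026.

\bibitem{CC}
L.~Csirmaz and E.~P. Csirmaz, ``On the structure and geometry of the Ingleton region for pairs of random variables,'' arXiv:2612.04559, 2026.

\bibitem{Hof}
A.~J. Hoffman, ``On simple linear programming problems,'' in \emph{Convexity}, Proc. Sympos. Pure Math., vol.~7, pp.~317--327, 1963.

\bibitem{Wil}
A.~J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, pp.~1051--1094, 1996.

\bibitem{vdD}
L.~van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{Mat}
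F.~Mat\'u\v{s}, ``Piecewise linear conditional information inequality,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, pp.~236--238, 2006.

\end{thebibliography}
\end{document}
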